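\documentclass{ws-ijmpd}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Cosmic no-hair theorem for curved Bianchi branes with tachyon field and dynamical bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anisotropic branes carrying a tachyon field are studied in the generalized Randall--Sundrum model by means of the full five-dimensional field equations. The geometry is diagonal, of Bianchi type I, II, III, V, VI$_0$, VI$_h$, VII$_0$ or VIII. The tachyon potential is any smooth positive function for which the total vacuum energy on the brane has a positive lower bound. For bulk data of non-negative mass and arbitrary size, we prove that an initially expanding brane exists for all time and that its Hubble parameter tends to a positive constant. The shear, the spatial curvature and the projected bulk Weyl tensor decay exponentially. No sign condition or closure relation is imposed on the Weyl term. The proof rests on a new monotone functional of the bulk light cones.
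\end{abstract}

\section{INTRODUCTION}
Inflation~\cite{guth} explains the isotropy of the universe only if it can start from anisotropic conditions. In General Relativity (GR) the basic result is the no-hair theorem of Wald~\cite{wald}: with a positive cosmological constant and the usual energy conditions, every expanding Bianchi model other than type IX approaches de Sitter space. The proof traps the Hubble parameter between a lower bound from the Friedmann equation and an upper bound from the Raychaudhuri equation.

At high energies GR may have to be replaced, and a much studied candidate is the Randall--Sundrum (RS) model~\cite{rs}, in which the universe is a brane in a five-dimensional bulk. The Einstein equations on the brane then contain the projection $E_{\mu\nu}$ of the bulk Weyl tensor~\cite{sms,maartens}. This term is not determined by the brane equations and has no definite sign, so both of Wald's bounds are lost.

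Most work on anisotropic branes therefore postulates the behaviour of $E_{\mu\nu}$. Maartens, Sahni and Saini~\cite{mss} set its energy density to zero on a Bianchi I brane. The results closest to ours are those of Santos, Vernizzi and Ferreira~\cite{svf} and Paul~\cite{paul}, who extended Wald's theorem on the assumption that this energy density is non-negative at all times. The former authors also found that a negative value can cause collapse, and asked what constraints the bulk actually imposes. The bulk equations have been solved for static or separable Bianchi I metrics~\cite{frolov,campos,fabbri}, where the ansatz dictates the matter on the brane. Lidsey and Seery~\cite{lidsey} obtained a no-hair theorem for separable backgrounds with a bulk dilaton.

A candidate inflaton suggested by string theory is Sen's tachyon~\cite{sen}. Sengupta, Paul, Paul and Ray~\cite{sengupta} found that it isotropizes a Bianchi I brane. They take a constant potential, set the Weyl energy density to zero, and use an approximation valid for small scale factor. They do not construct a bulk.

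In the present paper we remove these restrictions and include spatial curvature. Conditions are placed on the initial data only, and brane and bulk are evolved together. The lower bound on the Hubble parameter follows from the familiar monotonicity of the Hawking mass. The difficulty is the upper bound, because spatial curvature makes that mass grow along the brane. We obtain it from a new monotone functional.

\section{FIELD EQUATIONS FOR THE ANISOTROPIC BRANE AND ITS BULK}
The bulk satisfies $R_{AB}=-4\epsilon g_{AB}$, where $\epsilon^{-1/2}$ is the anti-de Sitter radius. Its metric is
\begin{equation}
ds^2=-2\Omega\,du\,dv+r^2\sum_{i=1}^3e^{2\beta_i}(\omega^i)^2,\qquad r=e^{\alpha},\qquad \sum_i\beta_i=0,
\end{equation}
where $\Omega,\alpha,\beta$ depend on $u$ and $v$. The scalar curvature of the homogeneous 3-surfaces is written $-6P$, with $P=U(\beta)/r^2$. We admit two families~\cite{ellis}.

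$\bullet$ Types I, II, VI$_0$, VII$_0$, VIII. Here $d\omega^1=n_1\omega^2\wedge\omega^3$ and cyclically, with the $n_i$ neither all positive nor all negative, and
\[
12U=\sum_in_i^2e^{4\beta_i}-2\sum_{i<j}n_in_je^{2\beta_i+2\beta_j}.
\]

$\bullet$ Types III, V, VI$_h$. Here $\omega^1=dx^1$ and $\omega^j=e^{c_jx^1}dx^j$ for $j=2,3$, with $c_2+c_3\ne0$, and $3U=(c_2^2+c_2c_3+c_3^2)e^{-2\beta_1}$. After rescaling $x^2,x^3$, the equations $R_{u1}=R_{v1}=0$ confine $\beta$ to the line $(c_2+c_3)\beta_1=c_2\beta_2+c_3\beta_3$.

Thus $\beta$ lies in a Euclidean plane or line. If $\nabla$ is the gradient there, the trace-free Ricci eigenvalues of the 3-surfaces form the vector $3\nabla P$. We shall use only that
\begin{equation}\label{U}
U\ge0,\qquad U+|\nabla U|\le Ce^{C|\beta|}.
\end{equation}
Throughout, $C$ and $c$ are positive constants which may depend on the solution. The field equations are
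\begin{align}
\alpha_{uv}+3\alpha_u\alpha_v&=\Omega(P-2\epsilon),\label{ea}\\
\beta_{uv}+\tfrac32(\alpha_u\beta_v+\alpha_v\beta_u)&=-\tfrac32\Omega\nabla P,\label{eb}\\
(\ln\Omega)_{uv}&=\Omega(2\epsilon-3P)+6\alpha_u\alpha_v-\beta_u\cdot\beta_v,\label{eo}\\
\alpha_{uu}+\alpha_u^2-\alpha_u(\ln\Omega)_u&=-\tfrac13|\beta_u|^2\qquad(\mbox{and } u\to v).\label{ray}
\end{align}

The $Z_2$-symmetric brane, of tension $\lambda>0$, lies at $u=v$, and the bulk is $v\le u$. Outgoing rays $u=$ const run towards the brane and ingoing rays $v=$ const leave it. A bar denotes a value on the brane, and a dot the derivative with respect to its proper time $t$. Put $a=\bar r$, $H=\dot a/a$ and $\sigma=\dot{\bar\beta}$. The anisotropy parameter is $A=|\sigma|^2/(3H^2)$.

The tachyon $\psi(t)$, with smooth potential $V>0$, obeys
\begin{equation}\label{tach}
\frac{\ddot\psi}{1-\dot\psi^2}+3H\dot\psi+\frac{V'}V=0,\qquad
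\rho=\frac{V}{\sqrt{1-\dot\psi^2}},\qquad \rho+p=\rho\dot\psi^2 .
\end{equation}
Define $k=\kappa_5^2(\lambda+\rho)/6$ and $w=\kappa_5^2(\rho+p)/2\ge0$, so that $\dot k=-Hw$. The junction conditions~\cite{israel} read
\begin{equation}\label{junc}
\alpha_v-\alpha_u=\sqrt{2\Omega}\,k,\qquad \beta_v=\beta_u,\qquad
(\partial_v-\partial_u)\ln\Omega=2\sqrt{2\Omega}\,(k-w).
\end{equation}

Now let $X=\epsilon+2\alpha_u\alpha_v/\Omega$. The quantity $r^4X$ is a Hawking mass without its curvature term. Masses of this kind have been used for branes in Refs.~\cite{fabbri,ms} and for five-dimensional Bianchi IX black holes in Ref.~\cite{dh}. Equations (\ref{ea}) and (\ref{ray}) give
\begin{equation}\label{mass}
(r^4X)_u=r^4\Big(2P\alpha_u-\frac{2\alpha_v}{3\Omega}|\beta_u|^2\Big)\qquad(\mbox{and } u\leftrightarrow v).
\end{equation}
On the brane the definition of $X$ becomes the Friedmann equation
\begin{equation}\label{fried}
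H^2=k^2-\epsilon+\bar X=\frac\Lambda3+\frac{\kappa^2}3\rho\Big(1+\frac\rho{2\lambda}\Big)+\bar X,
\end{equation}
where $\kappa^2=\kappa_5^4\lambda/6$ and $\Lambda=\kappa_5^4\lambda^2/12-3\epsilon$. In an orthonormal frame the traceless tensor $E_{\mu\nu}$ is diagonal, and the brane Einstein equations~\cite{sms} give
\begin{equation}\label{weyl}
-E_{00}=3(\bar X-\bar P)-\tfrac12|\sigma|^2,\qquad
-\big(E_{ii}-\tfrac13E_{00}\big)=\big(\dot\sigma+3H\sigma+3\overline{\nabla P}\big)_i .
\end{equation}

Initial data are given on the ingoing ray $v=0$, $0\le u\le u_1$, in the affine gauge $\Omega=\frac12$. They consist of a smooth function $\beta(u,0)$ and the values $a_0,H_0,\psi_0,\dot\psi_0$ at $t=0$, with $|\dot\psi_0|<1$. Equations (\ref{ray}) and (\ref{ea}) then determine $r$ and $\alpha_v$ on the ray, and we require $r>0$ on $[0,u_1]$.

Local existence is standard. Equations (\ref{ea})--(\ref{eo}) express $f_{uv}$, for $f=(\alpha,\beta,\ln\Omega)$, through $f$ and terms bilinear in $f_u$ and $f_v$. Integrating for $f_u$ from $v=0$ and for $f_v$ from the brane gives Volterra equations, which are solved with (\ref{tach}) by iteration. This yields a unique smooth solution on a triangle $0\le v\le u<u_*$. If $u_*<u_1$, it extends further provided $f,f_u,f_v,\psi$ and $(1-\dot\psi^2)^{-1}$ stay bounded. The constraints (\ref{ray}) propagate. Indeed their residuals obey $(r^3\mathcal C_u)_v=(r^3\mathcal C_v)_u=0$ by the Bianchi identity, with $\mathcal C_u=0$ on $v=0$ and $\mathcal C_v-\mathcal C_u=2\Omega(\dot k+Hw)=0$ on the brane.

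\section{COSMOLOGICAL SOLUTION}
Let $k_\Lambda=\kappa_5^2(\lambda+\inf V)/6$. We assume that the least total vacuum energy is positive, $H_\Lambda^2:=k_\Lambda^2-\epsilon>0$. This holds for every potential if $\Lambda>0$, and for every constant potential if $\Lambda\ge0$. Put $\gamma=2H_\Lambda/(H_\Lambda+k_\Lambda)$.

\medskip\noindent
{\bf Theorem.} {\it Suppose that $H_0>0$ and that

{\rm(i)} $X\ge0$ on the initial ray;

{\rm(ii)} at its far end $u=u_1$, either $\alpha_v\le0$ or $r<\gamma a_0$.

\noindent Then the brane, with the bulk in its past, exists and is smooth for all $t\ge0$, and $H\ge H_\Lambda$. As $t\to\infty$, $k$ tends to a limit $k_\infty$, $H\to H_\infty=(k_\infty^2-\epsilon)^{1/2}$, and $\bar\beta$ tends to a limit $\beta_\infty$. In an orthonormal frame,
\begin{equation}\label{rates}
\bar X,\ A,\ {}^{(3)}R_{ij}=O(a^{-2}),\qquad \bar\beta-\beta_\infty,\ E_{\mu\nu}=O(a^{-1}).
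\end{equation}}

Condition (ii) says that the data reach a horizon, or at least extend as deep as the brane can ever see.

Let $[0,T)$ be the maximal interval of existence in proper time. We relabel $u$ and $v$ so that $u=v=t$ on the brane, and call the original affine coordinate $\hat u(u)$. Write $\theta=\alpha_u$ and $K=(\ln\Omega)_u$. Then
\begin{equation}\label{bv}
\bar\Omega=\tfrac12,\quad \bar\theta=\tfrac12(H-k),\quad \bar\alpha_v=\tfrac12(H+k),\quad \bar K=w-k,\quad \hat u'=2\Omega(u,0).
\end{equation}

\subsection{Perpetual expansion}
As long as $H>0$ we have $\bar\alpha_v>0$. By (\ref{ray}), $r_v/\Omega$ is nonincreasing in $v$, so $\alpha_v>0$ on the whole outgoing ray $u=t$. We parametrize this ray by $R=r/a(u)$ or $s=\ln R$, and set
\[
b=\frac{\Omega}{\alpha_v},\qquad q=\tfrac13|\beta_s|^2,\qquad M=\tfrac12bX=\theta+\tfrac12\epsilon b .
\]
Equations (\ref{ray}) and (\ref{ea}) become
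\begin{equation}\label{bM}
b_s=(1+q)b,\qquad (R^3M)_s=R^3\big(Pb+\tfrac12\epsilon bq\big).
\end{equation}
By (i), therefore, $M\ge0$. Since $k\ge k_\Lambda$, Eq.~(\ref{fried}) gives $H\ge H_\Lambda$, and by continuity this holds on all of $[0,T)$. In particular $\rho$ and $k$ are nonincreasing and $w$ is bounded. We also have
\begin{equation}\label{bb}
b\le\bar bR,\qquad \bar b=\frac1{H+k},\qquad -\tfrac12\epsilon b\le\theta\le \bar M R^{-3}.
\end{equation}
Hence $(1/r)_u\le(k_\Lambda-H_\Lambda)/(2a(u))$. Integrating from the brane, with $a(u)\ge a(v)e^{H_\Lambda(u-v)}$, we find
\begin{equation}\label{rmin}
r(u,v)\ge\gamma\,a(v).
\end{equation}

\subsection{A monotone functional}
\subsubsection{Definition}
On the ray $u=t>0$ define $W$ by $dW=Rb\,ds=R\Omega\,dv$, with $W=0$ at $v=0$. By (\ref{bb}), $\bar W\le\bar b/2$. Put $Y=3\int_0^W\theta\,dW$. Let $\widehat Y$ be the least concave function on $[0,\bar W]$ with $\widehat Y\ge Y$ and $\widehat Y(\bar W)\ge Y(\bar W)+\frac12$, and set
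\[
N=\widehat Y-Y,\qquad \eta=d\widehat Y/dW .
\]
This construction is borrowed from isotonic regression~\cite{barlow}. The function $N$ is Lipschitz and non-negative, with
\begin{equation}\label{N}
N(0)=0,\qquad \bar N=\tfrac12,\qquad dN=(\eta-3\theta)\,dW .
\end{equation}
The slope $\eta$ is nonincreasing, and it is locally constant wherever $N>0$. Let a subscript 1 mark the last zero of $N$, so that $\eta=\bar\eta$ on the \emph{outer interval} $R_1<R\le1$.

Define $m=H-\bar M=\frac12(H+k-\epsilon\bar b)$. Since $\epsilon\le k^2$, we have $m\ge H/2$. From (\ref{bb}),
\[
\bar\eta(\bar W-W_1)=\tfrac12+3\int_{W_1}^{\bar W}\theta\,dW\ge\tfrac12(1-\epsilon\bar b^2)=\bar bm ,
\]
and so $\eta\ge\bar\eta\ge2m\ge H$. Our functional is
\begin{equation}
S(t)=\int x\,dW,\qquad x=1/\eta .
\end{equation}
The preceding inequalities show that
\begin{equation}\label{Sb}
\frac{\bar bm}{\bar\eta^2}\le S\le\frac{\bar W}{\bar\eta}\le\frac{\bar b}{4m}=\frac1{2[(H+k)^2-\epsilon]} .
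\end{equation}
A lower bound on $S$ is thus an upper bound on $H$.

\subsubsection{Time derivative}
For a nondecreasing function $f\ge0$ on the ray, (\ref{N}) gives
\[
F_t[f]:=\int(2f-3\theta f^2)\,dW-\tfrac12\bar f^2=\int(2f-\eta f^2)\,dW-\int N\,d(f^2)\le S .
\]
Equality holds for $f=x$, because $N\,dx=0$. Thus $S$ is the maximum of $F_t$ over nondecreasing functions of $v/t$ with values in $[0,1/H_\Lambda]$, and it is locally Lipschitz for $t>0$.

Fix $t$ and regard $x$ as a function of $v$, continued by the constant $\bar x$ for $v>t$. Then $S(t')\ge F_{t'}[x]$, with equality at $t'=t$. So wherever $\dot S$ exists we may compute it with $x(v)$ held fixed. Using $\partial_u\,dW=(K+\theta-H)\,dW$ and $\theta_u=K\theta-\theta^2-\frac13|\beta_u|^2$, we obtain
\begin{align}
\dot S={}&\bar x-\tfrac34(H-k)\bar x^2-H\big(S+\tfrac12\bar x^2\big)\nonumber\\
&+\int x^2\big[2(\eta-3\theta)K+2\eta\theta+|\beta_u|^2\big]dW .\label{S1}
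\end{align}

To eliminate $K$, put $z=N/(Rb)\ge0$ and $h=\theta+z$, so that $\bar z=\frac12(H+k)$ and $\bar h=H$. Equations (\ref{bM}), (\ref{N}), (\ref{ea}) and (\ref{eo}) give
\begin{equation}\label{zs}
z_s=\eta-3\theta-(2+q)z,\qquad (K+\theta)_s=3\theta-2Pb-\beta_u\cdot\beta_s .
\end{equation}
Since $N\,dx=0$ and $N\,ds=z\,dW$, every Lipschitz function $g$ satisfies
\[
\int x^2(\eta-3\theta)g\,dW=\tfrac12\bar x^2\bar g-\int x^2zg_s\,dW .
\]
We choose $g=2(K+\theta)+3z$, for which
\[
\bar g=2w+\tfrac52H-\tfrac32k,\qquad g_s=3\eta-3\theta-6z-z|\beta_s|^2-2\beta_u\cdot\beta_s-4Pb .
\]
Then (\ref{S1}) becomes
\[
\dot S=\bar x+w\bar x^2-HS+\int x^2\big[6h^2-6\eta z+|\beta_u+z\beta_s|^2+4zPb\big]dW .
\]
Finally $z=h-\theta$, and (\ref{N}) gives $6\int x\theta\,dW=2\bar W-\bar x$. For almost every $t$ we arrive at
\begin{equation}\label{key}
\dot S=\tfrac12\bar W-HS+w\bar x^2+G+\int\Big[6\big(xh-\tfrac12\big)^2+4x^2zPb\Big]dW ,
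\end{equation}
where $G=\int x^2|\beta_u+z\beta_s|^2dW$.

\subsubsection{Sign of the derivative}
Put $\delta=\frac12\bar\eta-H$ and $I=\int_{\rm out}NPb\,ds$, the integral being over the outer interval. From (\ref{key}) and $S\le\bar W/\bar\eta$,
\begin{equation}\label{S2}
\dot S\ge\bar\eta^{-2}\big(\bar\eta\bar W\delta+4I\big)+G .
\end{equation}
The quantity $\delta$ can be negative. We show that $I$ then compensates for it.

On the outer interval, (\ref{bM}) and (\ref{zs}) give
\[
\big[R^2(\tfrac12\bar\eta-h)\big]_s=R^2(4M+zq-Pb).
\]
Integration by parts, with (\ref{bM}), also gives
\[
\int_{\rm out}R^2M\,ds=(1-R_1)R_1^2M_1+\int_{\rm out}(1-R)R^2\big(Pb+\tfrac12\epsilon bq\big)ds .
\]
Since $z_1=0$, it follows that
\begin{align}
\delta={}&R_1^2\big[\tfrac12\bar\eta-\theta_1+4(1-R_1)M_1\big]\nonumber\\
&+\int_{\rm out}R^2\Big[(3-4R)Pb+\big(z+2(1-R)\epsilon b\big)q\Big]ds .\label{delta}
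\end{align}
Here $\theta_1\le\bar\eta/3$, because $N\ge0$ vanishes at $R_1$. The only negative contribution to $\delta$ is therefore the curvature term on $R>\frac34$.

Next we integrate (\ref{N}) inwards from the brane, using (\ref{bb}). On the outer interval this yields
\begin{equation}\label{Nlow}
N\ge\tfrac12-\tfrac12\epsilon\bar b^2-\tfrac12\bar b\bar\eta(1-R^2)\ge\bar b\big[H(R^2-\tfrac12)-\delta(1-R^2)\big].
\end{equation}
Suppose that $\delta<0$. Then $\bar\eta\bar W\le\bar bH$. On $[\frac34,1]$ we have
\[
2R^2-1-R^2(4R-3)=(1-R)(4R^2-R-1)\ge0 ,
\]
so (\ref{delta}) and (\ref{Nlow}) imply
\[
\bar\eta\bar W|\delta|\le\bar bH\int_{{\rm out},\,R>3/4}(2R^2-1)Pb\,ds\le2I .
\]
For either sign of $\delta$, Eq.~(\ref{S2}) now gives
\begin{equation}\label{mono}
\dot S\ge\frac{\bar\eta\bar W|\delta|+4I}{3\bar\eta^2}+G\ge0 .
\end{equation}

Fix $t_0\in(0,T)$. For $t\ge t_0$ we have $S\ge S(t_0)>0$, and (\ref{Sb}) and (\ref{mono}) yield
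\begin{equation}\label{apriori}
c\le H,\ \bar\eta,\ \bar W\le C,\qquad \int_{t_0}^T(|\delta|+I+G)\,dt\le C .
\end{equation}

\subsection{Absence of a future singularity}
We first show that $\bar\beta$ is bounded on bounded time intervals. Choose $R_0<1$ close to 1, independently of $t\ge t_0$. By (\ref{Nlow}) and (\ref{apriori}), $R_1<R_0$. Since $b/R$ is nondecreasing,
\[
c\le\bar W\le \frac{b(R_0)}{2R_0}+\tfrac12\bar b(1-R_0^2),
\]
so $b(R_0)$ has a positive lower bound. On the collar $R_0\le R\le1$ we therefore have $x,b\ge c$, and $\int q\,ds\le C$ by (\ref{bM}). Also $|h|\le C$ there, by (\ref{bb}) and (\ref{N}).

Let $\langle\beta\rangle$ be the mean of $\beta$ over the collar with respect to $s$. Then $|\langle\beta\rangle-\bar\beta|\le C$. The time derivative of $\beta$ at fixed $s$ is $(\beta_u+z\beta_s)+(H-h)\beta_s$, so $|d\langle\beta\rangle/dt|\le C(1+\sqrt G)$. The claim follows from (\ref{apriori}).

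To carry bounds into the bulk we integrate along null rays, as is usual in scalar field collapse~\cite{christodoulou}. Equations (\ref{eb}) and (\ref{ea}) take the form
\begin{align}
(r^{3/2}\beta_u)_s&=-\tfrac32r^{3/2}(\theta\beta_s+b\nabla P),\label{t1}\\
(r^{3/2}\beta_v)_u&=-\tfrac32r^{3/2}\alpha_v(\beta_u+b\nabla P),\qquad (\ln r^3\alpha_v)_u=b(P-2\epsilon).\label{t2}
\end{align}
In bulk estimates $a$ will mean $a(u)$.

\medskip\noindent
{\bf Lemma.} {\it Let $v_*\le T$ be finite, and let $r$ and $\beta$ be bounded on the edge $v=\min(u,v_*)$, $u<T$. Then in the region $0\le v\le\min(u,v_*)$ the functions $\beta,\beta_v,\alpha_v,1/\alpha_v$ are bounded, and $|\theta|+|\beta_u|\le C/a$.}

\medskip\noindent
{\it Proof.} By (\ref{rmin}) the outgoing segments have bounded length in $s$. Let $Q=\int q\,ds$, taken from the given point to the edge. Then $b\le Ce^{-Q}/a$ by (\ref{bM}), and $|\beta|\le C(1+\sqrt Q)$ by the Cauchy--Schwarz inequality. From (\ref{U}),
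\[
b\,(P+|\nabla P|)\le Ce^{-Q/2}/a .
\]
On $v=0$ we have $M=\frac12bX\le Cb$. Integrating (\ref{bM}) with $q\,ds=-dQ$, we find $M,|\theta|\le Ce^{-Q/2}/a$. Consequently
\[
\int|\theta||\beta_s|\,ds\le\frac Ca\Big(\int e^{-Q}q\,ds\Big)^{1/2}\le\frac Ca .
\]
On $v=0$, moreover, $\hat u'=2b\alpha_v\le C/a$, so $|\beta_u|\le C/a$ there. Equation (\ref{t1}) gives $|\beta_u|\le C/a$ throughout the region. Since $\int du/a<\infty$, integration from the brane along ingoing rays bounds $\beta$, and then $\ln\alpha_v$ and $\beta_v$ by (\ref{t2}). $\Box$

\medskip
Suppose now that $T<\infty$. Then $a$ and $\bar\beta$ are bounded, and the Lemma applies with $v_*=T$. It bounds $\beta_s=\beta_v/\alpha_v$ and hence $Q$. So $b=\bar bRe^{-Q}$ and $\Omega=b\alpha_v$ lie between positive constants. Integrating (\ref{eo}) from the brane bounds both first derivatives of $\ln\Omega$. Since $\hat u'=2\Omega(u,0)$ and $\hat u''=K(u,0)\hat u'$, the same bounds hold in the original gauge.

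The tachyon is bounded because $|\dot\psi|<1$, and therefore $1-\dot\psi^2=V^2/\rho^2\ge c$. On the initial ray, at $u_*=\lim_{t\to T}\hat u$, we have $\alpha_v>0$ and $r\ge\gamma a_0$. By (ii), $u_*<u_1$. The solution can thus be continued, which contradicts the definition of $T$. Hence $T=\infty$.

\subsection{Late time behaviour}
\subsubsection{The Hubble parameter}
By (\ref{apriori}) there are times $t_j\to\infty$ along which $\delta\to0$ and $I\to0$. Note that $1/\sqrt2<\frac57<\frac34$. For large $j$, (\ref{Nlow}) gives $R_1<\frac57$, and $N,z\ge c$ on $R\ge\frac57$. Hence $\int_{R\ge5/7}Pb\,ds\le CI\to0$.

All the remaining terms in (\ref{delta}) are non-negative, so each tends to zero. On $R\le\frac57$ we have $3-4R\ge\frac17$, and on the whole outer interval $z+2(1-R)\epsilon b\ge cb$. Thus
\[
R_1^2M_1+\int_{\rm out}R^2(Pb+\epsilon bq)\,ds\to0 ,
\]
and $\bar M(t_j)\to0$ by (\ref{bM}).

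The monotone function $k$ has a limit $k_\infty$. Along $t_j$, Eq.~(\ref{fried}) now shows that $H$, $m$ and $\bar\eta/2$ tend to $H_\infty$. Both ends of (\ref{Sb}) then tend to $S_\infty=\frac12[(H_\infty+k_\infty)^2-\epsilon]^{-1}$. As $S$ is monotone, $S(t)\to S_\infty$ without passing to a subsequence. The upper bound in (\ref{Sb}) gives $\limsup H\le H_\infty$, while $H\ge H_\infty$ by (\ref{fried}). Therefore
\begin{equation}\label{X0}
H\to H_\infty,\qquad \bar X\to0 .
\end{equation}

\subsubsection{The spatial curvature}
Choose $v_*$ so that $\bar X\le\epsilon\gamma^4/2$ for $t\ge v_*$, and follow an ingoing ray $v\ge v_*$. While $X<\epsilon$ we have $\theta<0$, so $r^4X$ is nonincreasing by (\ref{mass}). Then (\ref{rmin}) gives $X\le\gamma^{-4}\bar X(v)\le\epsilon/2$. By continuity this holds on the whole ray, and
\begin{equation}\label{late}
\gamma a(v)\le r\le a(v),\qquad -\tfrac12\epsilon b\le\theta<0\qquad(v\ge v_*).
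\end{equation}
The two equations (\ref{mass}) now give, on ingoing and outgoing rays respectively,
\begin{equation}\label{flux}
\int_v^\infty\frac{|\beta_u|^2}b\,du\le C\bar X(v),\qquad
\int_{v_*}^{v}r^4q\,ds\le\frac2\epsilon\,a(v)^4\bar X(v).
\end{equation}
Since $\int_v^\infty b\,du\le C\int_v^\infty a(v)a(u)^{-1}du\le C$, the first of these implies
\begin{equation}\label{inb}
\int_v^\infty|\beta_u|\,du\le C\bar X(v)^{1/2}.
\end{equation}

Join the brane at time $t\ge v_*$ to the brane at time $t'\in[t,t+1]$ by an ingoing and an outgoing segment. On both segments $r/a(t)$ lies between positive constants. By (\ref{flux}) and (\ref{inb}),
\begin{equation}\label{step}
|\bar\beta(t')-\bar\beta(t)|\le C\big(\bar X(t)^{1/2}+\bar X(t')^{1/2}\big).
\end{equation}
With (\ref{X0}) this shows that $\bar\beta=o(\ln a)$, so $\bar P\le C/a$ by (\ref{U}). Adding the two equations (\ref{mass}) on the brane, we get
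\begin{equation}\label{bm}
\frac{d(a^4\bar X)}{d\ln a}=a^4\big(2\bar P-\tfrac13|\sigma|^2\big).
\end{equation}
Hence $\bar X\le C/a$. The steps (\ref{step}) are then summable, and $\bar\beta$ converges. It follows that ${}^{(3)}R_{ij}=O(a^{-2})$. A second use of (\ref{bm}) and (\ref{step}) gives $\bar X=O(a^{-2})$ and $\bar\beta-\beta_\infty=O(a^{-1})$.

\subsubsection{The shear and the Weyl term}
By (\ref{inb}), $\beta$ is bounded for $v\ge v_*$, so the Lemma covers $v\le v_*$. Combining it with (\ref{bb}), (\ref{late}) and (\ref{flux}), we have in the whole bulk region
\[
|\beta|\le C,\qquad b+|\theta|\le Cr/a,\qquad \int r^4|\beta_s|^2ds\le Cr^2 .
\]
The integral runs along an outgoing ray from $v=0$ to the point considered. The Cauchy--Schwarz inequality then gives $\int r^{5/2}|\beta_s|ds\le Cr^{3/2}$ and $\int|\beta_s|ds\le Cr$. Equation (\ref{t1}) yields $|\beta_u|\le C/a$ everywhere. In particular $\sigma=2\bar\beta_u=O(a^{-1})$ and $A=O(a^{-2})$.

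By (\ref{eo}), $K_s=b(2\epsilon-3P)+6\theta-\beta_u\cdot\beta_s$. Integrating from the brane shows that $K$ is bounded, and then $|\theta_u|\le Cr/a$ by (\ref{ray}). We multiply (\ref{t1}) by $\alpha_v$, differentiate in $u$ and use (\ref{t2}), to obtain
\[
\big|\partial_s\partial_u(r^{3/2}\beta_u)\big|\le\frac Ca\big(r^{5/2}|\beta_s|+r^{3/2}\big).
\]
On $v=0$ both $\hat u'$ and $\hat u''=K\hat u'$ are $O(a^{-1})$, and hence so is $\partial_u(r^{3/2}\beta_u)$. Integration gives $|\beta_{uu}|\le C/a$. Together with (\ref{eb}) this shows that $\dot\sigma=2(\bar\beta_{uu}+\bar\beta_{uv})=O(a^{-1})$. Equation (\ref{weyl}) now gives $E_{\mu\nu}=O(a^{-1})$, and the Theorem is proved.

\section{DISCUSSIONS AND CONCLUSION}
We have proved a brane version of Wald's theorem for tachyon matter in which the behaviour of the Weyl term is derived from the bulk. The shear and curvature obey the same decay bounds as in Wald's argument. One proof covers both the low and the high energy regime. The rate $\bar X=O(a^{-2})$ is optimal, since isotropic type V solutions have $\bar X=U/a^2+{\rm const}/a^4$ with $U>0$.

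The hypotheses allow arbitrarily large shear and curvature. Take any brane data with $H_0>0$ and $\bar X>\bar P$ at $t=0$, and any shear $\sigma_0$. Choose $\beta(u,0)$ with initial slope $\sigma_0/2$ and slope at most $|\sigma_0|$, constant beyond a sufficiently short interval. Beyond that interval $r$ is linear and $r^4(X-P)$ is a positive constant by (\ref{mass}), so (i) holds. If $r$ decreases, it falls below $\gamma a_0$. If $r$ is constant then $P<X=\epsilon$, and if $r$ increases then $P\to0$. In these two cases (\ref{ea}) drives $\alpha_v$ to zero. So (ii) holds for a suitable $u_1$.

By (\ref{weyl}), the Weyl energy density $-E_{00}$ of such data can be arbitrarily negative. They lie outside the no-hair results of Refs.~\cite{svf,paul}. For type I with constant $V$ and $\dot\psi=0$, the closure used in Ref.~\cite{svf} would give
\[
H^2=H_\Lambda^2+\tfrac16|\sigma_0|^2(a_0/a)^6+\big(\bar X(0)-\tfrac16|\sigma_0|^2\big)(a_0/a)^4 ,
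\]
which halts the expansion when $|\sigma_0|$ is large. With the bulk just constructed, the same initial $H$, $\rho$, $\sigma$ and $E_{00}$ lead to eternal inflation.

Condition (i) cannot simply be dropped. An isotropic type I bulk may have $X=-\mu/r^4$ with $\mu>0$. A rolling tachyon with constant potential has $k^2\propto a^{-6}$ at small $a$. For large $\mu$ the right side of (\ref{fried}) is then positive at small $a$ but negative at $a=1$, so the brane cannot expand indefinitely.

The result concerns future evolution in diagonal metrics. Non-diagonal bulks, which types IV and VII$_h$ require, are not treated here, and neither is type IX, where $U$ changes sign.

\end{document}
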